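\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rk}{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\check{B}}
\newcommand{\ve}{\varepsilon}

\title[The Burgers limit of the O'Connell--Yor polymer]{A short proof of the Burgers limit for the stationary O'Connell--Yor polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jara and Moreno Flores proved that, at intermediate disorder, the increments of the stationary O'Connell--Yor free energy converge to the energy solution of the stochastic Burgers equation. We give a short proof of this theorem, which also corrects the constants in the limiting equation.

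We write the current as a divergence with respect to the invariant measure. The second-order Boltzmann--Gibbs principle then comes from a difference of two squares, and the cubic terms need no dynamical estimate of their own.
\end{abstract}

\maketitle

\section{Introduction, Model and Results}

\subsection{The stochastic Burgers equation}

The slope of a Kardar--Parisi--Zhang interface \cite{KPZ} formally solves
\begin{equation}\label{eq:SBE}
\partial_t u=\tfrac12\partial_x^2u+\tfrac12\partial_xu^2+\partial_x\mathscr{W},
\end{equation}
where $\mathscr W$ is a space-time white noise. In equilibrium $u_t$ is a white noise in space, so its square has no direct meaning. Energy solutions, introduced in \cite{GJ} and refined in \cite{GuJ}, define the square only after integration in time, and turn \eqref{eq:SBE} into a martingale problem. This problem has a unique solution \cite{GP}. To derive \eqref{eq:SBE} from a lattice model, the main task is therefore to replace the microscopic current by the square of a local average. Such a replacement is called a second-order Boltzmann--Gibbs principle.

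\subsection{Directed polymers and earlier work}

For the polymer of O'Connell and Yor \cite{OY}, this program was carried out by Jara and Moreno Flores \cite{JMF}. They expand the current and use the generator to turn its powers into products over distinct sites. The quadratic product is handled by two block estimates, in the manner of \cite{GJS}. The cubic products survive moment bounds, and require further generator identities and a third-order replacement. The combination of a Taylor expansion with a Boltzmann--Gibbs principle has since been extended to general potentials on the torus \cite{H} and to oscillator chains \cite{GH}.

A different route goes through the Cole--Hopf transform: chaos expansions show that the partition function converges to the solution of the stochastic heat equation \cite{N,GRSS}. To reach the theorem below from there, one must still control the logarithm as a process in $\cS'(\re)$ and identify its derivative as an energy solution.

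The proof given here is direct. It has one dynamical inequality, which is applied once.

\subsection{The model and the main result}

Let $B^j$, $j\geq0$, be independent two-sided standard Brownian motions vanishing at $0$, and let $\beta,\theta>0$. The stationary partition functions are
\[
Z_0(t)=e^{\theta t+\beta B^0(t)},\qquad
Z_j(t)=\int_{-\infty}^t Z_{j-1}(s)\,e^{\beta(B^j(t)-B^j(s))}\,ds,\quad j\geq1 .
\]
Put $u_j=\log Z_j-\log Z_{j-1}$. By \cite{OY}, the variables $\beta^{-2}e^{-u_j(0)}$, $j\geq 1$, are independent with law $\mathrm{Gamma}(\theta/\beta^2)$. They depend only on the environment at negative times. From now on
\[
\beta=n^{-1/4},\qquad \theta=1+\tfrac12\beta^2,\qquad \rho_n=\esp[u_1(0)].
\]
Fix an increasing sequence $a_n\to\infty$ with $a_n/\sqrt n\to0$. For $\varphi\in\cS(\re)$, define
\[
\cX^n_t(\varphi)=\sum_{j\geq1}\big(u_j(nt)-\rho_n\big)\,\varphi(x_j(t)),
\qquad x_j(t)=\frac{j-nt-a_n\sqrt n}{\sqrt n}.
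\]

\begin{theorem}\label{thm:main}
For every $T>0$, the fields $\cX^n$ converge in distribution in $C([0,T],\cS'(\re))$ to the unique stationary energy solution of \eqref{eq:SBE}.
\end{theorem}

\begin{rk}
This is Theorem 1 of \cite{JMF}, with the same field and topology, but with two constants corrected. The arXiv version of that paper prints the drift as $c\,\partial_xu-\frac12\partial_xu^2$, with $c$ an explicit constant, and reports $c=-9/10$ in a remark. Our proof gives $c=0$ and the opposite sign for the square. The printed sign is the correct one for $-\cX^n$.

Both corrections can be checked independently of the proof. The drift of $u_j$ is $e^{-u_j}-e^{-u_{j-1}}$, whose quadratic part is $+\frac12(u_j^2-u_{j-1}^2)$. As for $c$, let $\Psi=\Gamma'/\Gamma$. The mean flux is $-\theta$ and the mean density is $-\Psi(\theta/\beta^2)-\log\beta^2$. The characteristic speed is thus $\beta^2/\Psi'(\sqrt n+\frac12)=1+O(1/n)$, which leaves no displacement of order $\sqrt n$ at time $n$.
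\end{rk}

\begin{rk}
We work on the half-line $j\geq1$ with arbitrary Schwartz test functions, and we estimate the resulting boundary terms. The only property of $(a_n)$ that we use is $a_n\to\infty$.
\end{rk}

\subsection{Structure of the Article}

Section \ref{sec:energy} recalls energy solutions. Section \ref{sec:sde} gives the forward and backward martingale decompositions, Section \ref{sec:static} writes the current as a divergence, and Section \ref{sec:dyn} proves the Boltzmann--Gibbs principle. Tightness and the identification of the limit occupy Sections \ref{sec:tight} and \ref{sec:limit}.

The simplification comes from the expansion \eqref{eq:expansion} and the identity \eqref{eq:key}. The other ingredients are known, and we include their short proofs. Lemma \ref{lem:burke} is the Burke property of \cite{OY}; see also \cite{HW,SV}. Lemma \ref{lem:fb} is a form of the Kipnis--Varadhan inequality, obtained by the forward-backward method of \cite{LZ}, which was applied to Burgers limits in \cite{GuJ,DGP}. Writing a centered function as a divergence is the basic device of Stein's method. Telescoping along a block is used in \cite{GJS,JMF}, and the last two sections follow the scheme of \cite{GJ}. Besides the law of $u_j(0)$ and textbook probability, we quote only the uniqueness theorem of \cite{GP} and Mitoma's tightness criterion.

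\subsection{General Notations}

Sums over $j$ run over $j\geq1$. We write $\varphi_j,\varphi'_j,\varphi''_j$ for the values of $\varphi,\varphi',\varphi''$ at $x_j(t)$. In any formula involving them, functions of the configuration are evaluated at the microscopic time $nt$. The points $x_j(t)$ have spacing $\beta^2$, move with velocity $-\beta^{-2}$, and satisfy $x_1(t)\leq\beta^2-a_n\to-\infty$. We set
\[
\cE(\varphi)=\int\varphi^2\,dx,\qquad
\cE_n(\varphi)=\sup_{y\in\re}\ \beta^2\sum_{i\in\mathbb Z}\varphi(y+\beta^2i)^2,
\]
so that $\cE_n(\varphi)\to\cE(\varphi)$ for $\varphi\in\cS(\re)$. The norm $\|\cdot\|$ is that of $L^2(\mathbb P)$. Constants $C$ are absolute, and constants $C_\varphi$ may depend on $\varphi$ and $T$. We assume $n\geq64$.

\section{Energy solutions of the Burgers equation}\label{sec:energy}

Let $\iota_\ve=\ve^{-1}\mathbf 1_{(0,\ve]}$ and $f^x=f(\cdot-x)$. If each $u_r$ is a white noise, we can define
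\[
\cA^\ve_{s,t}(\varphi)=\int_s^t\!\int_\re u_r(\iota_\ve^x)^2\,\varphi'(x)\,dx\,dr .
\]

\begin{definition}\label{def:ES}
A process $u$ with paths in $C([0,T],\cS'(\re))$ is a \emph{stationary energy solution} of \eqref{eq:SBE} if there are a constant $\kappa$ and a process $\cA$ with paths in the same space such that the following hold for all $\varphi\in\cS(\re)$, $0\le s<t\le T$ and $0<\delta<\ve<1$.
\begin{itemize}
\item[(S)] Each $u_r$ is a white noise of variance $1$.
\item[(EC1)] $\|\int_s^tu_r(\varphi'')\,dr\|^2\leq\kappa(t-s)\cE(\varphi')$.
\item[(EC2)] $\|\cA^\ve_{s,t}(\varphi)-\cA^\delta_{s,t}(\varphi)\|^2\leq\kappa(t-s)\,\ve\,\cE(\varphi')$.
\item[(A)] $\cA_t(\varphi)=\lim_{\ve\to0}\cA^\ve_{0,t}(\varphi)$ in $L^2$, and $\cA(\varphi)$ has zero quadratic variation.
\item[(M)] Let
\begin{equation}\label{eq:M}
\begin{aligned}
\cM_t&=u_t(\varphi)-u_0(\varphi)-\tfrac12\int_0^tu_r(\varphi'')\,dr+\tfrac12\cA_t(\varphi),\\
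\check\cM_t&=\cM_t+\int_0^tu_r(\varphi'')\,dr .
\end{aligned}
\end{equation}
Then $\cM_t$ is a martingale in the filtration of $(u_t,\cA_t)$, and $\check\cM_{T-t}-\check\cM_T$ is a martingale in the filtration of $(u_{T-t},\cA_{T-t}-\cA_T)$. Both have quadratic variation $t\,\cE(\varphi')$.
\end{itemize}
\end{definition}

These conditions include those of \cite[Section 2]{JMF}, with the coefficient of $\cA$ matched to \eqref{eq:SBE}, and those of the martingale problem in \cite[Section 2.1]{GP}.

\begin{theorem}[{\cite[Theorem 2.4]{GP}}]\label{thm:GP}
Any two processes on $[0,\infty)$ that satisfy Definition \ref{def:ES} for every $T$ have the same law.
\end{theorem}

\section{System of SDEs and the Martingale Decomposition}\label{sec:sde}

Introduce the normalized variables
\[
\xi_j=\frac{u_j-\rho_n}{\beta},\qquad \eta_j=\frac{\theta-e^{-u_j}}{\beta}\quad(j\geq1),\qquad \eta_0=0 .
\]
The density of $u_j(0)$ is proportional to $\exp\{-\beta^{-2}(\theta u+e^{-u})\}$. Hence, if $m=e^{-U(\xi)}d\xi$ is the law of $\xi_j(0)$, then $\eta_j=U'(\xi_j)$. Since $d\log Z_j=(\theta-\beta\eta_j)\,dt+\beta\,dB^j$ for all $j\geq0$, we have
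\begin{equation}\label{eq:sde}
d\xi_j=(\eta_{j-1}-\eta_j)\,dt+dB^j-dB^{j-1},\qquad j\geq1 .
\end{equation}
The reversed dynamics is driven by
\[
\cB^k(t)=B^k(t)+\int_0^t(\eta_{k+1}-\eta_k)\,ds,\qquad k\geq0 .
\]

\begin{lemma}\label{lem:burke}
For every $\tau>0$, the $\xi_j(\tau)$ are independent with law $m$. On $[0,\tau]$, the $\cB^k$ are independent standard Brownian motions, and they are independent of
\[
\cG_\tau=\sigma\big(\xi_j(t),\ \cB^k(t)-\cB^k(\tau):\ t\geq\tau,\ j\geq1,\ k\geq0\big).
\]
\end{lemma}

\begin{proof}
All paths are restricted to $[0,\tau]$. Let $Y^j=B^j-\int_0^\cdot\eta_j\,ds$, so that $Y^0=B^0$ and
\[
d\xi_j=-U'(\xi_j)\,dt+d(B^j-Y^{j-1}).
\]
Suppose that $Y^{j-1}$ is a standard Brownian motion. It is independent of $(\xi_j(0),B^j)$, so $\xi_j$ is a stationary one-dimensional gradient diffusion, and is therefore reversible. We have
\[
\cB^{j-1}+Y^j=Y^{j-1}+B^j,\qquad
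\Delta:=\cB^{j-1}-Y^j=\int_0^\cdot\eta_j\,ds-\xi_j(\cdot)+\xi_j(0).
\]
The sum is a Brownian motion of variance $2$. It is independent of $(\xi_j(0),B^j-Y^{j-1})$, hence of the path $\xi_j$. The process $t\mapsto\Delta(\tau)-\Delta(\tau-t)$ is the noise driving the reversed path $\xi_j(\tau-\cdot)$. By reversibility, $\Delta$ is a Brownian motion of variance $2$ independent of $\xi_j(\tau)$. Thus the map
\[
(\xi_j(0),Y^{j-1},B^j)\longmapsto(\xi_j(\tau),\cB^{j-1},Y^j)
\]
preserves the product of $m$ with two Wiener measures. By induction on $j$, all the $\xi_j(\tau)$ and $\cB^k$ are independent and have the stated laws. Finally, $\cG_\tau$ is determined by $\xi(\tau)$ and the increments of the $B^k$ after time $\tau$, and these increments are independent of the past.
\end{proof}

By \eqref{eq:sde} and stationarity, for fixed $n$ the variables $\sup_{t\leq nT}|\xi_j(t)|$ have expectations bounded in $j$, so they are almost surely $O(j^2)$. The same holds for the time integral of any polynomial in $\eta_j$. Our fields therefore have continuous paths in $\cS'(\re)$, and the series below may be handled term by term.

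We have $\cX^n_t(\varphi)=\beta\sum_j\varphi_j\xi_j$. Summation by parts in \eqref{eq:sde} gives
\begin{equation}\label{eq:forward}
\begin{aligned}
\cX^n_t(\varphi)-\cX^n_0(\varphi)={}&\int_0^t\sum_j\big\{\beta^{-3}(\varphi_{j+1}-\varphi_j)\eta_j-\beta^{-1}\varphi'_j\xi_j\big\}\,ds\\
&+\cM^n_t-\beta\int_0^t\varphi_1\,dB^0(ns),
\end{aligned}
\end{equation}
where
\[
\cM^n_t=\beta\sum_j\int_0^t(\varphi_j-\varphi_{j+1})\,dB^j(ns).
\]
Let $\check\cM^n$ be the same sum with $\cB^j$ in place of $B^j$. Another summation by parts gives
\begin{equation}\label{eq:backward}
\check\cM^n_t-\cM^n_t=\beta^{-3}\int_0^t\Big\{\sum_j(\varphi_{j+1}+\varphi_{j-1}-2\varphi_j)\eta_j+(\varphi_1-\varphi_0)\eta_1\Big\}\,ds .
\end{equation}
By Lemma \ref{lem:burke}, both $\cM^n_t-\cM^n_s$ and $\check\cM^n_t-\check\cM^n_s$ are centered Gaussian variables, with variance
\begin{equation}\label{eq:variance}
\beta^{-2}\int_s^t\sum_j(\varphi_{j+1}-\varphi_j)^2\,dr\ \longrightarrow\ (t-s)\,\cE(\varphi').
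\end{equation}
By the Cauchy--Schwarz inequality, this variance never exceeds its limit.

\section{Static Estimates}\label{sec:static}

Let $\partial_j=\partial/\partial\xi_j$, and define the divergence operators
\[
D_j=\eta_j-\partial_j .
\]
We drop the index when only one site is involved. Integration by parts shows that $\esp[D_jF]=0$ for every polynomial $F$ in the $\eta$'s. Since $\partial\eta=\theta-\beta\eta$,
\begin{equation}\label{eq:powers}
D(\eta^k)=\eta^{k+1}+k\beta\eta^k-k\theta\eta^{k-1}.
\end{equation}
Taking expectations gives $\esp[\eta]=0$ and $\esp[\eta^2]=\theta$, and shows by induction that each moment of $\eta$ is bounded uniformly in $n$. We will often use that, for a centered function $F$ of one site,
\begin{equation}\label{eq:iid}
\Big\|\sum_jc_jF(\xi_j)\Big\|^2=\|F\|^2\sum_jc_j^2 .
\end{equation}

The next lemma writes the nonlinear part of the current, cubic term included, as the divergence of a centered function.

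\begin{lemma}\label{lem:expansion}
Let $\zeta=\frac23(\eta^2-\theta)$ and $g=\eta+\beta\zeta$. Then
\begin{equation}\label{eq:expansion}
\xi=\eta+\tfrac12\beta\,Dg+\beta^3R,\qquad\text{with}\quad\esp[R]=0,\quad\|R\|\leq C .
\end{equation}
In particular, $\|\xi-\eta\|\leq C\beta$.
\end{lemma}

\begin{proof}
Let $w=1-e^{-u}=\beta\eta-\frac12\beta^2$. Then
\[
\big|u-w-\tfrac12w^2-\tfrac13w^3\big|=\Big|\int_0^w\frac{s^3}{1-s}\,ds\Big|\leq w^4(1+e^u).
\]
The Gamma law gives $\esp[e^{4u}]=\prod_{i=1}^4(\theta-i\beta^2)^{-1}\leq C$, so the right side has norm $O(\beta^4)$. Write $\equiv$ for equality up to an additive constant and a term of norm $O(\beta^4)$. Then
\[
\beta\xi\equiv u\equiv\beta\eta+\tfrac12\beta^2\eta^2+\beta^3\big(\tfrac13\eta^3-\tfrac12\eta\big).
\]
On the other hand, \eqref{eq:powers} gives
\[
Dg=\eta^2+\beta\eta-\theta+\tfrac23\beta\,(\eta^3+2\beta\eta^2-3\theta\eta).
\]
Since $\theta=1+O(\beta^2)$, it follows that $\beta\xi\equiv\beta\eta+\frac12\beta^2Dg$. Both sides are centered, so the additive constant is itself $O(\beta^4)$.
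\end{proof}

Let $g_j=g(\xi_j)$, and similarly for $\zeta_j$ and $R_j$. Define
\[
J_t(\varphi)=\sum_j\varphi'_j\,D_jg_j,\qquad \cA^n_t(\varphi)=\int_0^tJ_s(\varphi)\,ds .
\]

\begin{lemma}\label{lem:decomp}
Up to errors whose supremum over $[0,T]$ tends to $0$ in $L^2$,
\begin{align*}
\cM^n_t&=\cX^n_t(\varphi)-\cX^n_0(\varphi)-\tfrac12\int_0^t\cX^n_s(\varphi'')\,ds+\tfrac12\cA^n_t(\varphi),\\
\check\cM^n_t&=\cM^n_t+\int_0^t\cX^n_s(\varphi'')\,ds .
\end{align*}
\end{lemma}

\begin{proof}
By Taylor's formula, $\beta^{-3}(\varphi_{j+1}-\varphi_j)=\beta^{-1}\varphi'_j+\frac12\beta\varphi''_j+\beta^3e_j$, with $\beta^2\sum_je_j^2\leq C_\varphi$. By \eqref{eq:expansion}, the drift in \eqref{eq:forward} is therefore
\[
\tfrac12\cX^n_s(\varphi'')-\tfrac12J_s(\varphi)+\sum_j\big\{-\beta^2\varphi'_jR_j+\tfrac12\beta\varphi''_j(\eta_j-\xi_j)+\beta^3e_j\eta_j\big\}.
\]
The last sum has norm at most $C_\varphi\beta$, by \eqref{eq:iid}. The boundary martingale in \eqref{eq:forward} has variance at time $T$ equal to
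\[
\beta^{-2}\int_0^T\varphi(x_1(s))^2\,ds\leq\int_{-\infty}^{\beta^2-a_n}\varphi^2\,dx\longrightarrow0,
\]
and Doob's inequality controls its supremum. This proves the first formula.

In the same way, the sum in \eqref{eq:backward}, multiplied by $\beta^{-3}$, differs from $\cX^n_s(\varphi'')$ by at most $C_\varphi\beta$ in norm. The boundary term there vanishes because $\|\eta_1\|\leq C$ and
\[
\beta^{-3}\int_0^T|\varphi_1-\varphi_0|\,ds\leq\beta^{-1}\int_\re|\varphi(x+\beta^2)-\varphi(x)|\,dx\leq\beta\int_\re|\varphi'|\,dx .\qedhere
\]
\end{proof}

\section{Dynamical estimates}\label{sec:dyn}

\subsection{The forward-backward estimate}

\begin{lemma}\label{lem:fb}
Let $G_1,\dots,G_N$ be polynomials in finitely many $\eta_j$, with coefficients that are smooth functions of time. Then
\[
\Big\|\int_s^t\sum_k\big[(D_k-D_{k+1})G_k\big](r,\xi(nr))\,dr\Big\|^2\leq\frac4n\int_s^t\sum_k\|G_k(r,\cdot)\|^2\,dr .
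\]
\end{lemma}

\begin{proof}
After a change of variables, it is enough to prove the bound with $\xi(r)$ in place of $\xi(nr)$ and $4$ in place of $4/n$. By Lemma \ref{lem:burke}, the $\cB^k$ are independent Brownian motions in reversed time for the filtration $(\cG_r)$, and $G_k(r,\xi(r))$ is $\cG_r$-measurable. So the Riemann sums for $G_k\,d\cB^k$ with right endpoints converge to a backward It\^o integral $\check I_k$ over $[s,t]$. They differ from the sums with left endpoints by a term that tends to the covariation of $G_k$ and $B^k$. By \eqref{eq:sde}, this covariation is $\int_s^t(\partial_k-\partial_{k+1})G_k\,dr$. Writing $I_k=\int_s^tG_k\,dB^k$, we obtain
\[
\check I_k=I_k+\int_s^t\big\{(\eta_{k+1}-\eta_k)G_k+(\partial_k-\partial_{k+1})G_k\big\}\,dr
=I_k-\int_s^t(D_k-D_{k+1})G_k\,dr .
\]
By It\^o's isometry, both $\sum_kI_k$ and $\sum_k\check I_k$ have squared norm $\int_s^t\sum_k\|G_k\|^2\,dr$.
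\end{proof}

\subsection{The second-order Boltzmann--Gibbs principle}

For $\ell\geq1$, take averages over the block to the right of $j$:
\[
\eta^\ell_j=\frac1\ell\sum_{i=1}^\ell\eta_{j+i},\qquad D^\ell_j=\frac1\ell\sum_{i=1}^\ell D_{j+i}.
\]
Set
\begin{equation}\label{eq:q}
q^\ell_j=D^\ell_j\eta^\ell_j=(\eta^\ell_j)^2-\frac\theta\ell+\frac\beta\ell\,\eta^\ell_j,
\qquad Q^\ell_t(\varphi)=\sum_j\varphi'_j\,q^\ell_j .
\end{equation}

\begin{proposition}\label{prop:BG}
For all $\ell\geq1$ and $s<t$,
\begin{align}
\Big\|\int_s^t\big(J_r(\varphi)-Q^\ell_r(\varphi)\big)\,dr\Big\|^2&\leq C\Big(\frac{(t-s)\,\ell}{\sqrt n}+\frac{(t-s)^2}{\ell}\Big)\cE_n(\varphi'),\label{eq:BG}\\
\|Q^\ell_t(\varphi)\|^2&\leq C\,\frac{\sqrt n}{\ell}\,\cE_n(\varphi').\label{eq:Q}
\end{align}
\end{proposition}

\begin{proof}
The site $j$ lies outside its block, so $D_j\eta_j^\ell=\eta_j\eta_j^\ell$ and $D_j^\ell g_j=g_j\eta^\ell_j$. Hence
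\begin{equation}\label{eq:key}
D_jg_j-q^\ell_j=(D_j-D^\ell_j)(g_j+\eta^\ell_j)+\beta\,\zeta_j\eta^\ell_j .
\end{equation}
(If $g$ were equal to $\eta=D1$, this would be the factorization of $D_j^2-(D_j^\ell)^2$, applied to the constant $1$.) We multiply by $\varphi'_j$, sum over $j$, and estimate the two terms on the right. We may restrict to finitely many $j$, since the bounds will not depend on the cutoff and the series converge in $L^2$.

The variables $\zeta_j\eta^\ell_j$ are orthogonal: in a product of two of them, the leftmost factor $\zeta$ is centered and independent of the others. So
\[
\Big\|\beta\sum_j\varphi'_j\zeta_j\eta^\ell_j\Big\|^2=\beta^2\|\zeta\|^2\,\frac\theta\ell\sum_j(\varphi'_j)^2\leq\frac C\ell\,\cE_n(\varphi').
\]
This gives the second term in \eqref{eq:BG}.

Next, let $p_i=1-i/\ell$ for $0\leq i<\ell$, and $p_i=0$ otherwise. Then $D_j-D_j^\ell=\sum_kp_{k-j}(D_k-D_{k+1})$, and so
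\[
\sum_j\varphi'_j(D_j-D^\ell_j)(g_j+\eta^\ell_j)=\sum_k(D_k-D_{k+1})G_k,
\qquad G_k=\sum_jp_{k-j}\,\varphi'_j\,(g_j+\eta^\ell_j).
\]
Both $g$ and $\eta$ are centered. Applying \eqref{eq:iid} to $g$ and to each of the $\ell$ shifts of $\eta$, and then the triangle inequality, we get
\[
\sum_k\|G_k\|^2\leq(\|g\|+\|\eta\|)^2\sum_{k,j}p_{k-j}^2(\varphi'_j)^2\leq C\ell\sqrt n\,\cE_n(\varphi').
\]
Lemma \ref{lem:fb} now gives the first term in \eqref{eq:BG}.

Finally, the $q^\ell_j$ are centered, and $\|q^\ell_j\|^2\leq C\ell^{-2}$ because $\esp[(\eta_j^\ell)^4]\leq C\ell^{-2}$. Moreover, $q^\ell_j$ and $q^\ell_k$ are independent when $|j-k|\geq\ell$. Thus $\|Q^\ell_t(\varphi)\|^2\leq2\ell\cdot C\ell^{-2}\sum_j(\varphi'_j)^2$, which gives \eqref{eq:Q}.
\end{proof}

\section{Tightness}\label{sec:tight}

By Mitoma's criterion \cite{M}, a sequence of processes is tight in $C([0,T],\cS'(\re))$ if its evaluation at each test function is tight in $C([0,T],\re)$. We claim that
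\begin{equation}\label{eq:holder}
\|\cA^n_t(\varphi)-\cA^n_s(\varphi)\|^2\leq C(t-s)^{3/2}\,\cE_n(\varphi').
\end{equation}
If $t-s\geq1/n$, this follows from Proposition \ref{prop:BG} with $\ell=\lceil\sqrt{n(t-s)}\,\rceil$. If $t-s<1/n$, it follows from the bound $\|J_r(\varphi)\|^2\leq C\sqrt n\,\cE_n(\varphi')$ given by \eqref{eq:iid}.

Also, $\|\cX^n_r(\varphi)\|^2\leq C\cE_n(\varphi)$ by \eqref{eq:iid}, so that $\|\int_s^t\cX^n_r(\varphi'')\,dr\|^2\leq C_\varphi(t-s)^2$. By \eqref{eq:variance}, $\esp|\cM^n_t-\cM^n_s|^4\leq C_\varphi(t-s)^2$. Kolmogorov's criterion thus applies to $\cA^n(\varphi)$, $\int_0^\cdot\cX^n_r(\varphi'')\,dr$ and $\cM^n$. By Lemma \ref{lem:decomp}, $\cX^n(\varphi)$ is tight as well. Hence $(\cX^n,\cA^n)$ is tight.

\section{Identification of the Limit}\label{sec:limit}

By tightness and a diagonal argument, any subsequence has a further subsequence along which $(\cX^n,\cA^n)$ converges in distribution on every $[0,T]$. Call the limit $(\cX,\cA)$. We verify Definition \ref{def:ES} for this pair.

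\subsection{Convergence at fixed times}

By Lemma \ref{lem:expansion} and \eqref{eq:iid},
\begin{equation}\label{eq:xieta}
\Big\|\cX^n_t(\varphi)-\beta\sum_j\varphi_j\eta_j\Big\|^2\leq C\beta^2\cE_n(\varphi).
\end{equation}
The $\eta_j$ are independent and centered, with variance $\theta\to1$ and bounded fourth moments. By Lyapunov's central limit theorem, $\cX_t(\varphi)$ is centered Gaussian with variance $\cE(\varphi)$. This is (S).

\subsection{Martingale terms}

Define $\cM$ and $\check\cM$ by \eqref{eq:M} with $u=\cX$. By Lemma \ref{lem:decomp}, $(\cX^n,\cA^n,\cM^n,\check\cM^n)$ converges in distribution to $(\cX,\cA,\cM,\check\cM)$. For $s<t$, the increment $\cM^n_t-\cM^n_s$ is independent of $(\cX^n_r,\cA^n_r)_{r\leq s}$. By Lemma \ref{lem:burke}, the increment $\check\cM^n_t-\check\cM^n_s$ is independent of $(\cX^n_r,\cA^n_r-\cA^n_t)_{r\geq t}$. Independence passes to the limit, and by \eqref{eq:variance} both limiting increments are centered Gaussian with variance $(t-s)\cE(\varphi')$. This proves (M). It also proves (EC1), with constant $4$, since $\int_s^t\cX_r(\varphi'')\,dr$ is the difference of these two increments.

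\subsection{Nonlinear term}

Fix $\ve\in(0,1)$ and let $\ell=\lceil\ve\sqrt n\,\rceil$. We show that, in distribution,
\begin{equation}\label{eq:conv}
\int_s^t\big(J_r(\varphi)-Q^\ell_r(\varphi)\big)\,dr\ \longrightarrow\ \cA_t(\varphi)-\cA_s(\varphi)-\cA^\ve_{s,t}(\varphi).
\end{equation}
For $x\in[x_j(r),x_{j+1}(r))$ with $j\geq1$, put
\[
V_r(x)=\beta^{-1}\eta^\ell_j=\beta\sum_{k\geq1}\iota_{\ell\beta^2}\big(x_k(r)-x\big)\,\eta_k,
\]
and put $V_r(x)=0$ for $x<x_1(r)$. Note that $\ell\beta^2\to\ve$ and $\|V_r(x)\|^2\leq2/\ve$. Consider the three terms of $q_j^\ell$ in \eqref{eq:q}. The constant contributes $-\frac\theta\ell\sum_j\varphi'_j\to-\ve^{-1}\int\varphi'\,dx=0$ to $Q^\ell_r(\varphi)$. The linear term contributes at most $C_\varphi/\ell$ in norm. In the square term, the step function with values $\varphi_j'$ tends to $\varphi'$ in $L^1(\re)$. Hence, uniformly in $r$,
\[
\esp\Big|Q^\ell_r(\varphi)-\int\varphi'(x)V_r(x)^2\,dx\Big|\longrightarrow0 .
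\]

Now let $f\in C_c^\infty(\re)$ and $F(v)=\int\varphi'(x)\,v(f^x)^2\,dx$. By \eqref{eq:xieta} and \eqref{eq:iid}, the quantities $\|V_r(x)\pm\cX^n_r(f^x)\|^2$ are bounded uniformly in $n,r,x$, and converge as Riemann sums to $\cE(\iota_\ve\pm f)$. Factoring the difference of squares, and using the Cauchy--Schwarz inequality and dominated convergence, we get
\[
\limsup_n\ \esp\Big|\int_s^t\big(Q^\ell_r(\varphi)-F(\cX^n_r)\big)\,dr\Big|
\leq C_\varphi\,\cE(\iota_\ve-f)^{1/2}\,\cE(\iota_\ve+f)^{1/2}.
\]
By (S), the same bound holds for $\esp|\cA^\ve_{s,t}(\varphi)-\int_s^tF(\cX_r)\,dr|$.

The functional $v\mapsto\int_s^tF(v_r)\,dr$ is continuous on $C([0,T],\cS'(\re))$. Indeed, the family $|\varphi'(x)|^{1/4}f^x$, $x\in\re$, is bounded in $\cS(\re)$. So $|v|_*=\sup_x|\varphi'(x)|^{1/4}|v(f^x)|$ is a continuous seminorm, and $|F(v)-F(w)|\leq C_\varphi|v-w|_*|v+w|_*$. Therefore \eqref{eq:conv} holds if $Q_r^\ell(\varphi)$ is replaced by $F(\cX^n_r)$ and $\cA^\ve_{s,t}(\varphi)$ by $\int_s^tF(\cX_r)\,dr$. Letting $f\to\iota_\ve$ in $L^2(\re)$ proves \eqref{eq:conv}.

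By \eqref{eq:BG}, \eqref{eq:conv} and Fatou's lemma,
\[
\big\|\cA_t(\varphi)-\cA_s(\varphi)-\cA^\ve_{s,t}(\varphi)\big\|^2\leq C(t-s)\,\ve\,\cE(\varphi').
\]
This gives the limit in (A), and (EC2) by the triangle inequality. The bound \eqref{eq:holder} also passes to the limit. Its exponent exceeds $1$, so $\cA(\varphi)$ has zero quadratic variation.

Thus every limit point of $\cX^n$ is a stationary energy solution of \eqref{eq:SBE}. By Theorem \ref{thm:GP}, all limit points have the same law, and Theorem \ref{thm:main} follows. \qed

\end{document}
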